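\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\Remark}{\medskip\noindent{\bf Remark.}\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\begin{document}

\begin{center}
{\LARGE Quantization of $r$-matrix brackets\\ \medskip
and the Poisson closure conjecture}
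\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The symmetric algebra of a module $V$ over a semisimple Lie algebra carries
a quadratic $r$-matrix bracket, which usually violates the Jacobi identity.
Imposing this identity gives a quotient of $S(V)$, the Poisson closure.
A conjecture going back to Berenstein and Zwicknagl says that the braided
symmetric algebra $S_q(V)$ is a flat deformation of the Poisson closure.

We show that the conjecture holds up to nilpotent elements for every
finite-dimensional $V$. This gives the Gelfand--Kirillov dimension of
$S_q(V)$ and shows that $S_q(V)$ is a flat deformation of $S(V)$ exactly when
the bracket is Poisson. The proof rests on a description of the points of the
Poisson closure by symmetric pairs. We also show that the nilpotent elements
cannot be ignored: the conjecture is false, in degree three, for a simple
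$\fsl_{10}$-module, and obstructions occur in arbitrarily high orders of the
deformation parameter. The Appendix contains the matrix computation behind
these examples.
\end{abstract}

\section{Braided symmetric algebras and Poisson closures}

Let $\fg$ be a complex semisimple Lie algebra. Fix the invariant form
$(\ ,\ )$ for which the short roots of each simple ideal have square length
$2$. Let $t\in\fg\ot\fg$ be the corresponding Casimir tensor, and put
$$\phi=[t_{12},t_{23}].$$
This tensor is skew-symmetric, and its pairing with $a\ot b\ot c$ is
$\pm([a,b],c)$.

Let $V$ be a finite-dimensional $\fg$-module and $V_\h=V[[\h]]$ the
corresponding module over the quantum group $U_\h(\fg)$. If $\check R$ is the
braiding of $V_\h\ot V_\h$, then $\sigma=\check R(\check R^2)^{-1/2}$ is an
involution which deforms the flip. The {\em braided symmetric algebra}
\cite{BZ} is the quadratic algebra
$$S_\h(V)=\bigoplus_{n\ge0}V_\h^{\ot n}/I^n_\h,\qquad
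I^n_\h=\sum_{i=1}^{n-1}\im(1-\sigma_{i,i+1}).$$
With $1+\sigma$ in place of $1-\sigma$ one gets the braided exterior algebra
$\Lambda_\h(V)$. We write $S_q(V)$ for $S_\h(V)\ot\C((\h))$. It has the same
Hilbert series as the usual version with an indeterminate $q$.

Always $S_\h(V)/\h S_\h(V)=S(V)$, but $S_\h(V)$ may have torsion. We call
it {\em flat} if it has none. Dividing by the torsion and then setting $\h=0$,
we obtain a graded quotient $L(V)$ of $S(V)$, the {\em classical limit}.
Thus $S_q(V)$ is a flat deformation of $L(V)$, and the two algebras have the
same Hilbert series. In the same way $\Lambda_\h(V)$ gives a quotient $L^-(V)$
of $\Lambda(V)$.

The initial term of the relations is the quadratic bracket defined by the
skew part of the standard classical $r$-matrix. By the modified Yang--Baxter
equation, its Jacobiator on $x,y,z\in V$ is a fixed nonzero multiple of the
image of $\phi(x\ot y\ot z)$ in $S^3(V)$. The {\em Poisson closures} are
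$$P(V)=S(V)/\big(\phi V^{\ot3}\big),\qquad
P^-(V)=\Lambda(V)/\big(\phi V^{\ot3}\big).$$

We use the following results of Drinfeld (\cite{D2}, \cite{D3}; see also
\cite[Ch.~XIX]{K}). There is a series $\Phi(A,B)$, the exponential of a Lie
series with lowest term $\frac1{24}[A,B]$, with these properties.

{\bf a)} For any Lie algebra with an invariant symmetric tensor $t$, the
element $\Phi=\Phi(\h t_{12},\h t_{23})$ satisfies the pentagon identity, the
hexagon identities with $R=e^{\h t/2}$, and $\Phi_{321}=\Phi^{-1}$. So its
modules form a braided category with associativity constraint
$\Phi:(X\ot Y)\ot Z\to X\ot(Y\ot Z)$.

{\bf b)} For semisimple $\fg$, the quantum group $U_\h(\fg)$ is isomorphic to
a twist of $(U(\fg)[[\h]],\Phi,e^{\h t/2})$. Both the isomorphism and the twist
are trivial modulo $\h$.

Write $P_{ij}$ for the transpositions of tensor factors. In the category of a),
the involution $\sigma$ is just the flip. So b) gives isomorphisms
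$V_\h^{\ot n}\cong V^{\ot n}[[\h]]$, identical modulo $\h$, which carry
$\sigma_{i,i+1}$ to
\begin{equation}\label{si}
s_i=\Phi_i^{-1}P_{i,i+1}\Phi_i,\qquad
\Phi_i=\Phi\big(\h(t_{1i}+\dots+t_{i-1,i}),\,\h t_{i,i+1}\big).
\end{equation}
Here $\Phi_1=1$. From now on we identify $I^n_\h$ with $\sum_i\im(1-s_i)$.
The operators $s_i$ commute with $\fg$.

The next statement is due to Berenstein and Zwicknagl \cite{BZ}.

\begin{proposition}\label{upper}
The algebra $L(V)$ is a quotient of $P(V)$, and $L^-(V)$ is a quotient of
$P^-(V)$.
\end{proposition}
\Proof Since $\phi$ is skew-symmetric, on $V^{\ot3}[[\h]]$ we have
$$s_2=P_{23}\Big(1+\frac{\h^2}{12}\phi+O(\h^3)\Big),\qquad
(s_1s_2)^3=1+\frac{\h^2}{4}\phi+O(\h^3).$$
The image of $(s_1s_2)^3-1$ lies in $\im(1-s_1)+\im(1-s_2)$, and also in
$\im(1+s_1)+\im(1+s_2)$. Dividing by $\h^2$ and setting $\h=0$, we see that
$\phi V^{\ot3}$ vanishes in both classical limits. This proves the
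proposition.

\medskip
The expectation that $P(V)\to L(V)$ is always an isomorphism goes back to
\cite{BZ} (see also \cite{Z1}, \cite{Z2}). We call it the {\em Poisson closure
conjecture}. As far as we know, it has been verified only in special cases.
Zwicknagl proved it for simple $\fsl_2$-modules \cite{Z2}. He also classified
the simple modules whose bracket is already Poisson, and obtained flatness
from the classification \cite{Z1}. That $S_\h(V)$ need not be flat was found
earlier by Rossi-Doria \cite{R}.

Our approach resembles that of Donin and Makar-Limanov \cite{DM}, who, following
Drinfeld \cite{D1}, treated prescribed quadratic relations in three variables.
One compares the ranks of the relation modules at $\h=0$ and at the general
point. Semicontinuity gives one inequality, and the other comes from
exhibiting elements in an intersection of the deformed subspaces. In \cite{DM}
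one element in degree three is enough, because the polynomial algebra is
Koszul. The Poisson closure has cubic relations, so we shall need an element
in each degree for each of its points.

The points are described in Section 2. In Section 3 we construct the elements
and deduce that the kernel of $P(V)\to L(V)$ is nilpotent. In Section 4 we
compute a part of the module $S^3_\h(V)$ exactly and find that this kernel can
be nonzero.

\section{Classification of points of the Poisson closure}

Let $X\subset V^*$ be the set of points of $P(V)$, that is, of all $\xi$ with
$\xi^{\ot3}\circ\phi=0$. For $\xi\in V^*$ put
$$\fh=\{a\in\fg:\ \xi\circ a=0\},\qquad \fm=\fh^\perp .$$
Then $\fh$ is a subalgebra, and $[\fh,\fm]\subset\fm$ by invariance of the
form.

\begin{lemma}\label{points}
The point $\xi$ belongs to $X$ if and only if $[\fm,\fm]\subset\fh$.
\end{lemma}
\Proof The map $a\mapsto\xi\circ a$ embeds $\fg/\fh$ in $V^*$. Hence
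$\xi\in X$ if and only if the image of $\phi$ in $(\fg/\fh)^{\ot3}$ is zero.
The dual space of $\fg/\fh$ is $\fm$, so this means that
$([\fm,\fm],\fm)=0$. The lemma follows, since $\fm^\perp=\fh$.

\medskip
Let $\xi\in X$, and put $\fp=\fh+\fm$ and $\fn=\fh\cap\fm=\fp^\perp$. By the
lemma, $\fp$ is a subalgebra. Both $[\fh,\fn]$ and $[\fm,\fn]$ lie in
$\fh\cap\fm$, so $\fn$ is an ideal of $\fp$. The quotient
$$\fs=\fp/\fn=\fk\oplus\fq,\qquad \fk=\fh/\fn,\quad \fq=\fm/\fn,$$
has a nondegenerate invariant form, for which $\fk$ is orthogonal to $\fq$.
The map $\theta$, equal to $1$ on $\fk$ and to $-1$ on $\fq$, is an
automorphism of $\fs$ preserving the form. In particular it fixes the Casimir
tensor $\bar t$ of $\fs$. There are three types of points.

{\bf a)} $\fn=0$. Then $\fs=\fg$, and $(\fg,\fh)$ is a symmetric pair.

{\bf b)} $\fn\ne0$ and $\fq=0$. Then $\fh\supset\fh^\perp$.

{\bf c)} $\fn\ne0$ and $\fq\ne0$. This case mixes the previous two.

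The following lemma lets us treat all three as symmetric pairs. Let
$\bar V=V/\fn V$, which is an $\fs$-module, and let $\pi:V\to\bar V$ be the
projection. Define operators $\bar s_i$ on $\bar V^{\ot n}[[\h]]$ by
(\ref{si}), with $\bar t$ in place of $t$.

\begin{lemma}\label{reduce}
We have $\pi^{\ot n}s_i=\bar s_i\,\pi^{\ot n}$. Moreover $\xi=\bar\xi\circ\pi$,
where $\bar\xi\in\bar V^*$ vanishes on $\fk\bar V$.
\end{lemma}
\Proof Choose a vector space complement $\fs'$ to $\fn$ in $\fp$. The form is
nondegenerate on $\fs'$, and $\fn$ is an isotropic subspace of half the
dimension in $\fs'^{\perp}$. Choose an isotropic complement to $\fn$ in
$\fs'^\perp$. Using dual bases adapted to this decomposition, we get
$$t\in t'+\fn\ot\fg+\fg\ot\fn,$$
where $t'\in\fs'\ot\fs'$ projects to $\bar t$. The last two summands map
$V\ot V$ to the kernel of $\pi\ot\pi$. Therefore
$\pi^{\ot n}t_{jk}=\bar t_{jk}\pi^{\ot n}$ for all $j\neq k$. This gives the
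first assertion, because $s_i$ is a series in the $t_{jk}$ and a
transposition. The second assertion holds because $\xi$ vanishes on $\fh V$.

\Remark The homogeneous spaces on which the $r$-matrix bracket is Poisson were
studied in \cite{DGM} and \cite{GP}. The description above is in the spirit of
those papers.

\section{Quantization of the Poisson closure up to nilpotents}

\begin{theorem}\label{main}
For every finite-dimensional $\fg$-module $V$, the kernel of $P(V)\to L(V)$ is
a nilpotent ideal.
\end{theorem}

We first quantize one symmetric pair. Keep the notation of Section 2, and
let
$$U=U(\fs),\qquad C=U/\fk U,\qquad \cA=C^*.$$
Then $C$ is a cocommutative coalgebra and a right $U$-module. So $\cA$ is a
commutative algebra, whose product we denote by $m_0$. The Lie algebra $\fs$
acts on $\cA$ by the derivations $(af)(c)=f(ca)$.

An element $\psi_0\in C^{\ot n}$ with $\psi_0\fk=0$ defines an
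$\fs$-equivariant map
$$\psi:\cA^{\ot n}\to\cA,\qquad
\psi(f_1,\dots,f_n)(u)=\langle f_1\ot\dots\ot f_n,\ \psi_0u\rangle,
\quad u\in U.$$
We call such maps {\em invariant operators}. They are closed under
substitution into one another, under permutation of arguments, and under
composition on the right with $\fs$-invariant elements of $U^{\ot n}$. An
invariant operator is {\em even} if it commutes with $\theta$, that is, if
$\theta$ fixes $\psi_0$.

\begin{lemma}\label{vanish}
Every even invariant Hochschild $3$-cocycle of $\cA$ is the coboundary of an
even invariant operator.
\end{lemma}
\Proof Symmetrization identifies the coalgebra $S(\fq)$ with $C$. Under this
identification $\fk$ acts through its adjoint action on $\fq$, and $\theta$
acts by the parity of the degree. The Hochschild complex of invariant
operators becomes the $\fk$-invariant part of the cobar complex
$S(\fq)^{\ot\bullet}$.

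The cobar complex is graded by total polynomial degree. Its $n$-th cohomology
is $\Lambda^n\fq$, placed in total degree $n$ (see \cite{D2} or
\cite[Ch.~XVIII]{K}). Hence in each even total degree it is exact at the third
term. In a fixed total degree the terms are finite-dimensional rational
$GL(\fq)$-modules, and these are completely reducible. So the differential
has a $GL(\fq)$-equivariant right inverse on the $3$-cocycles of even total
degree. This right inverse commutes with $\fk$, which proves the lemma.

\begin{proposition}\label{product}
There is a series $m=m_0+\h m_1+\h^2m_2+\cdots$ of even invariant operators
$\cA\ot\cA\to\cA$ such that
$$mP_{12}=m,\qquad m(m\ot1)=m(1\ot m)\,\bar\Phi,$$
where $\bar\Phi=\Phi(\h\bar t_{12},\h\bar t_{23})$.
\end{proposition}
\Proof Suppose that $m$ is even, invariant and commutative, and that
$$D:=m(m\ot1)-m(1\ot m)\bar\Phi=\h^N\Omega+O(\h^{N+1})$$
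for some $N\geq1$. For $N=1$ we may take $m=m_0$. The operator $\Omega$ is
invariant. It is even because $\theta$ fixes $\bar t$.

Consider the five ways to multiply four elements. Compose each with the
associativity isomorphism from the bracketing $((\cdot\,\cdot)\cdot)\cdot$,
which is unambiguous by the pentagon identity. Since $m$ is equivariant, the
difference of two neighbouring products is obtained by substituting $D$ and
$m$ into one another, followed by an operator congruent to $1$ modulo $\h$.
The five differences around the pentagon add up to zero. The coefficient of
$\h^N$ in this sum gives
$$a\Omega(b,c,d)-\Omega(ab,c,d)+\Omega(a,bc,d)-\Omega(a,b,cd)
+\Omega(a,b,c)d=0.$$
By Lemma \ref{vanish}, $\Omega=\delta\psi$ for an even invariant $\psi$, where
$$\delta\psi(a,b,c)=a\psi(b,c)-\psi(ab,c)+\psi(a,bc)-\psi(a,b)c.$$

Commutativity of $m$ gives $m(m\ot1)P_{13}=m(1\ot m)$. Together with
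$\bar\Phi_{321}=\bar\Phi^{-1}$ this yields $DP_{13}=-D\bar\Phi^{-1}$, and so
$\Omega P_{13}=-\Omega$. On the other hand,
$\delta(\psi P_{12})=-(\delta\psi)P_{13}$. Thus $\delta(\psi P_{12})=\Omega$
as well, and by averaging we may assume that $\psi=\psi P_{12}$.

Now $m+\h^N\psi$ is even, invariant and commutative. For it the coefficient of
$\h^N$ in $D$ is $\Omega-\delta\psi=0$. Induction on $N$ completes the proof.

\Remark The idea of removing the obstructions on a symmetric space by means of
the involution is due to Donin and Shnider \cite{DS}.

\medskip
\noindent{\em Proof of Theorem \ref{main}.} Fix $\xi\in X$. We construct,
for every $n\ge1$, a $\C[[\h]]$-linear functional $\xi_n$ on $V^{\ot n}[[\h]]$
such that
\begin{equation}\label{xin}
\xi_n\equiv\xi^{\ot n}\pmod\h,\qquad \xi_n s_i=\xi_n\quad(1\le i<n).
\end{equation}

The formula $\iota(x)(u)=\bar\xi(ux)$ defines a map of $\fs$-modules
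$\iota:\bar V\to\cA$, because $\bar\xi$ vanishes on $\fk\bar V$. Let $m$ be the
product of Proposition \ref{product}. Put $M_1=1$ and $M_{j+1}=m(M_j\ot1)$.
Define $\bar\Phi_i$ and $\bar s_i$ on $\cA^{\ot n}[[\h]]$ by (\ref{si}). For
$i\ge2$, the equivariance of $M_{i-1}$ gives
$$M_{i+1}=m(m\ot1)(M_{i-1}\ot1\ot1)=m(M_{i-1}\ot m)\,\bar\Phi_i .$$
Since $m$ is commutative, $M_{i+1}\bar s_i=M_{i+1}$, and this holds for $i=1$
too. Therefore $M_n\bar s_i=M_n$ for all $i<n$. Set
$$\xi_n(x_1\ot\dots\ot x_n)=M_n(\iota\pi x_1,\dots,\iota\pi x_n)(1).$$
Modulo $\h$ this equals $\xi(x_1)\cdots\xi(x_n)$. The second condition in
(\ref{xin}) follows from Lemma \ref{reduce} and the equivariance of $\iota$.

Now let $f\in S^n(V)$ vanish in $L(V)$. Then $f$ has a lift
$\tilde f\in V^{\ot n}[[\h]]$ with $\h^k\tilde f\in I^n_\h$ for some $k$.
By (\ref{xin}), $\xi_n$ vanishes on $I^n_\h$. Hence $\xi_n(\tilde f)=0$, and
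$f(\xi)=0$. So the kernel of $S(V)\to L(V)$ vanishes on all of $X$. By the
Nullstellensatz, its image in the noetherian ring $P(V)$ is nilpotent. The
theorem is proved.

\begin{corollary}\label{cor}
Let $V$ be any finite-dimensional $\fg$-module.

{\rm a)} The Gelfand--Kirillov dimension of $S_q(V)$ is $\dim X$.

{\rm b)} If $P(V)$ is reduced, then the Poisson closure conjecture holds for
$V$.

{\rm c)} The algebra $S_\h(V)$ is flat if and only if the $r$-matrix bracket
on $S(V)$ is Poisson. In this case $S_q(V)$ is Koszul.
\end{corollary}
\Proof The algebra $S_q(V)$ has the Hilbert series of $L(V)$, whose set of
points is $X$ by Theorem \ref{main}. This gives a), and b) is immediate.

If $S_\h(V)$ is flat, then $L(V)=S(V)$, and the Jacobiators vanish by
Proposition \ref{upper}. Conversely, if they vanish, then $P(V)=S(V)$ is
reduced. So $L(V)=S(V)$ by b), and $S_\h(V)$ has no torsion.

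The quadratic dual of a flat quadratic deformation of a Koszul algebra is
again flat \cite[Section 1]{DM}. So in each positive degree the Koszul complex
of a flat $S_\h(V)$ consists of free $\C[[\h]]$-modules of finite rank, and
reduces modulo $\h$ to the exact Koszul complex of $S(V)$. Hence it is exact,
which completes the proof.

\Remark For $\fg=\fsl_2$, Lemma \ref{points} says that $X$ consists of the
vectors with nonzero stabilizer in $\fg$. For the simple module of highest
weight $\ell\geq1$ we get $\dim X=2$ if $\ell$ is odd and $\dim X=3$ if $\ell$
is even. This agrees with the noncommutative curves and surfaces of \cite{Z2}.

\section{Higher obstructions in degree three}

Let $\eps(x)$ be the power series without constant term determined by
\begin{equation}\label{eps}
2\cos\Big(\frac{2\pi}3+\eps(x)\Big)=-1-\tanh^2x .
\end{equation}
It is even. The equation reads $\cos\eps+\sqrt3\sin\eps=1+\tanh^2x$, so
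\begin{equation}\label{exp}
\sqrt3\,\eps(x)=x^2-\tfrac12x^4+O(x^6).
\end{equation}

Take $\fg=\fsl_{2p}$, with simple roots $\alpha_j$ and fundamental weights
$\omega_j$. For positive integers $c_1,\dots,c_p$, let $V$ be the simple module
with highest weight $\lambda$, where
$$\lambda=\sum_{k=1}^pc_k\,\omega_{2k-1},\qquad\text{and put}\qquad
\mu=3\lambda-\sum_{k=1}^p\alpha_{2k-1}.$$
Let $\mathcal N$ be the set of nonzero vectors $\nu\in\{0,1,-1\}^p$ whose
coordinate sum is divisible by $3$, taken up to sign. For such $\nu$ put
$$E_\nu=\sum_{k=1}^p\nu_k\,\eps(c_k\h/2)\in\C[[\h]].$$

\begin{theorem}\label{three}
The components of degree three and weight $\mu$ satisfy
$$S^3_\h(V)_\mu\cong\C[[\h]]\oplus
\bigoplus_{\nu\in\mathcal N}\C[[\h]]/(E_\nu),$$
$$\dim P(V)_{3,\mu}=1+\#\Big\{\nu\in\mathcal N:\ \sum_k\nu_kc_k^2=0\Big\}.$$
The same formulas hold for $\Lambda^3_\h(V)$ and $P^-(V)$ after the summands
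$\C[[\h]]$ and $1$ are omitted.
\end{theorem}
\Proof \underline{The weight space.} Put $\beta_k=\alpha_{2k-1}$. These roots
are mutually orthogonal, and $(\lambda,\beta_k)=c_k$. Let $e_k,f_k$ be the
corresponding Chevalley generators, and let $v$ be a highest weight vector.
For $T\subset\{1,\dots,p\}$ put
$$\beta_T=\sum_{k\in T}\beta_k,\qquad v_T=\Big(\prod_{k\in T}f_k\Big)v.$$
The $f_k$ commute, and $v_T$ is a basis of the weight space of weight
$\lambda-\beta_T$. We have $e_kv_T=c_kv_{T\setminus\{k\}}$ for $k\in T$, and
$e_kv_T=0$ otherwise.

The subspace $W\subset V^{\ot3}$ of weight $\mu$ therefore has the basis
$v_{T_1}\ot v_{T_2}\ot v_{T_3}$, where $\{1,\dots,p\}$ is the disjoint union of
$T_1,T_2,T_3$. Recording for each $k$ the set which contains it, we identify
$W$ with $(\C^3)^{\ot p}$. Let $P^{(k)}_{ij}$ be the permutation matrix of
$(ij)$ acting on the $k$-th copy of $\C^3$. Then
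$P_{ij}=\prod_kP^{(k)}_{ij}$ on $W$.

The Cartan part of $t_{12}$ multiplies a basis vector by
$$(\lambda-\beta_{T_1},\lambda-\beta_{T_2})
=(\lambda,\lambda)-\sum_{k\in T_1\cup T_2}c_k .$$
A difference $\beta_T-\beta_{T'}$ is a root only when it equals some
$\pm\beta_k$. So the only root terms of $t$ which contribute are
$e_k\ot f_k+f_k\ot e_k$. Such a term moves $k$ between $T_1$ and $T_2$ with
coefficient $c_k$, and is zero if $k\in T_3$. The other pairs of factors are
treated alike, and we obtain
\begin{equation}\label{tij}
t_{ij}=(\lambda,\lambda)+\sum_{k=1}^pc_k\big(P^{(k)}_{ij}-1\big)
\quad\text{on }W.
\end{equation}

\underline{The quantum side.} The logarithm of $\Phi$ is a Lie series without
linear terms. The scalars in (\ref{tij}) thus drop out, and on $W[[\h]]$
$$\Phi=\bigotimes_{k=1}^p\Phi(\h c_kP_{12},\h c_kP_{23}).$$
Hence $s_1$ and $s_2$ are tensor products of operators on $\C^3[[\h]]$, which
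are computed in Lemma \ref{burau} below. Put $u=s_1s_2$ and
$\zeta=e^{2\pi i/3}$. That lemma gives a basis $w_\nu$ of $W[[\h]]$, indexed by
all $\nu\in\{0,1,-1\}^p$, with
\begin{equation}\label{basis}
s_1w_\nu=w_{-\nu},\qquad uw_\nu=u_\nu w_\nu,\qquad
u_\nu=\zeta^{\nu_1+\dots+\nu_p}\,e^{iE_\nu}.
\end{equation}

The module $S^3_\h(V)_\mu$ is the module of coinvariants of the group generated
by $s_1$ and $s_2$, or equally by $s_1$ and $u$. The vector $w_0$ contributes
$\C[[\h]]$. A pair $w_\nu,w_{-\nu}$ with $\nu\ne0$ contributes
$\C[[\h]]/(u_\nu-1)$. If $\sum\nu_k$ is not divisible by $3$, then $u_\nu-1$ is
a unit. Otherwise it generates the same ideal as $E_\nu$. This proves the
first formula.

For $\Lambda^3_\h(V)_\mu$ one takes the coinvariants of $-s_1$ and $u$. The
pairs contribute as before, and $w_0$ contributes nothing.

\underline{The classical side.} Reduce (\ref{basis}) modulo $\h$. On one copy
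of $\C^3$ we have $[P_{12},P_{23}]=u-u^{-1}$, with eigenvalues $0$ and
$\pm i\sqrt3$. So (\ref{tij}) gives
$$\phi\,w_\nu=i\sqrt3\,\Big(\sum_k\nu_kc_k^2\Big)w_\nu .$$
The space $S^3(V)_\mu$ has a basis formed by the images of $w_0$ and of the
$w_\nu$ with $\nu\in\mathcal N$. Dividing by the image of $\phi W$ removes
exactly those with $\sum\nu_kc_k^2\ne0$. In $\Lambda^3(V)_\mu$ the vector $w_0$
is absent, and the rest is unchanged. The theorem is proved.

\medskip
By (\ref{exp}), the coefficient of $\h^2$ in $E_\nu$ is a nonzero multiple of
$\sum\nu_kc_k^2$. The Jacobi identity therefore sees only the first term of the
obstruction $E_\nu$.

\begin{corollary}\label{counter}
The Poisson closure conjecture is false for the simple $\fsl_{10}$-module $V$
with highest weight $\omega_1+\omega_3+\omega_5+\omega_7+2\omega_9$. So is its
exterior analogue. More precisely,
$$\dim P(V)_{3,\mu}=11,\qquad \dim L(V)_{3,\mu}=10,$$
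$$\dim P^-(V)_{3,\mu}=10,\qquad \dim L^-(V)_{3,\mu}=9.$$
\end{corollary}
\Proof Here $(c_1,\dots,c_5)=(1,1,1,1,2)$, and the classical condition is
$$\nu_1+\nu_2+\nu_3+\nu_4+4\nu_5=0.$$
It has $18$ nonzero solutions with $\nu_5=0$. They give $9$ elements of
$\mathcal N$, and for each of them $E_\nu=0$. The only other solutions are
$\pm(1,1,1,1,-1)$. Their coordinate sum is $\pm3$, so they give one more
element of $\mathcal N$. For it, by (\ref{exp}),
$$E_\nu=4\eps(\h/2)-\eps(\h)=\frac{\sqrt3}{8}\,\h^4+O(\h^6)\neq0.$$
For all remaining $\nu\in\mathcal N$ the coefficient of $\h^2$ in $E_\nu$ is
nonzero. The dimension of a component of the classical limit is the rank of
the corresponding $\C[[\h]]$-module, so Theorem \ref{three} gives the stated
numbers.

\Remark The same computation applies to $\fg=\fsl_2^{\oplus5}$ and its simple
module $(\C^2)^{\boxtimes4}\boxtimes\C^3$. This is a counterexample of
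dimension $48$.

\medskip
No fixed number of further terms of the relations would repair the conjecture.

\begin{corollary}\label{high}
For every $N$ there is a simple module $V$ over some $\fsl_{2p}$ such that
$S^3_\h(V)$ has a direct summand $\C[[\h]]/(\h^d)$ with $2N<d<\infty$.
\end{corollary}
\Proof Take $p=2^{2N+1}$ and $c_k=k$. Let $\nu_k=1$ or $-1$ according as the
sum of the binary digits of $k-1$ is even or odd. Then
$$\sum_{k=1}^p\nu_kz^k=z\prod_{j=0}^{2N}\big(1-z^{2^j}\big)$$
has a zero of order $2N+1$ at $z=1$. This gives Prouhet's identities
$\sum_k\nu_kk^j=0$ for $0\le j\le2N$. So $\nu\in\mathcal N$, and $E_\nu$ is
divisible by $\h^{2N+1}$.

The series $\eps$ is not a polynomial, since the right side of (\ref{eps}) is
not an entire function. Also $\sum_k\nu_kk^j\ne0$ for all large $j$. Hence
$E_\nu\neq0$, and Theorem \ref{three} applies.

\Remark Theorems \ref{main} and \ref{three} show that the kernel of
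$P(V)\to L(V)$ is always nilpotent and sometimes nonzero. We do not determine
it for a general $V$.

\section{APPENDIX: direct computation of the operators $s_1$ and $s_2$}

Here $P_{12}$ and $P_{23}$ are $3\times3$ permutation matrices, and $c$ is a
positive integer. On $\C^3[[\h]]$ put
$$\Phi_c=\Phi(\h cP_{12},\h cP_{23}),\qquad s_1=P_{12},\qquad
s_2=\Phi_c^{-1}P_{23}\Phi_c .$$

\begin{lemma}\label{burau}
There is a basis $w_{-1},w_0,w_1$ of $\C^3[[\h]]$ such that
$$s_1w_j=w_{-j},\qquad s_1s_2\,w_j=\zeta^je^{ij\,\eps(c\h/2)}\,w_j .$$
\end{lemma}
\Proof Let $w_0=(1,1,1)$, and let $M$ be the plane of vectors with coordinate
sum zero. Both $s_1$ and $s_2$ fix $w_0$ and preserve $M[[\h]]$. On $M[[\h]]$
they are involutions with trace zero. By the Cayley--Hamilton identity,
$s_1s_2+s_2s_1$ is there the scalar $\tau=\operatorname{tr}(s_1s_2|_M)$.

We find $\tau$ from the braid relation. For $p=1$ the space $W$ of Section 4
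is $\C^3$. By Drinfeld's result a) of Section 1, the operators
$$P_{12}e^{\h t_{12}/2}\qquad\text{and}\qquad
\Phi^{-1}P_{23}e^{\h t_{23}/2}\Phi$$
satisfy the braid relation on it. By (\ref{tij}), up to a common invertible
scalar they are $s_1+y$ and $s_2+y$, where $y=\tanh(c\h/2)$. On $M[[\h]]$ we
have $s_1s_2s_1=\tau s_1-s_2$ and $s_2s_1s_2=\tau s_2-s_1$. Therefore
\begin{multline*}
0=(s_1+y)(s_2+y)(s_1+y)-(s_2+y)(s_1+y)(s_2+y)\\
=(\tau+1+y^2)(s_1-s_2).
\end{multline*}
Since $s_1\ne s_2$ on $M[[\h]]$, we get $\tau=-1-y^2$.

The operator $u=s_1s_2$ has determinant $1$ on $M[[\h]]$. By (\ref{eps}) its
eigenvalues there are $\big(\zeta e^{i\eps(c\h/2)}\big)^{\pm1}$. They are
distinct modulo $\h$, so $M[[\h]]$ is the direct sum of the two eigenlines.
Let $w_1$ generate the first one. Since $s_1us_1=u^{-1}$, the vector
$w_{-1}=s_1w_1$ generates the second. This proves the lemma.

\Remark Up to a scalar, the braid group acts on $M[[\h]]$ by the reduced Burau
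representation, so this computation is classical. The point of Section 4 is
that in a tensor product of such representations the angles $\eps(c_k\h/2)$ can
cancel to high order without cancelling exactly.

\end{document}
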